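\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\LL{{\mathcal L}}
\def\EE{{\mathcal E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A counterexample to 1D symmetry in $\R^2$]{A counterexample to the De Giorgi conjecture\\ for nonlocal equations in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conjecture of De Giorgi is false in the plane for symmetric nonlocal operators. For each $s\in(0,1]$ we add to $(-\Delta)^s$ an integral operator whose kernel is smooth, even, nonnegative and of arbitrarily small mass. For the resulting operator $L$ we find a bounded solution of $Lu=u-u^3$ in $\R^2$ which is strictly increasing in one direction and is not 1D. The failure is caused by the tail of the kernel. Indeed, we also prove that monotone solutions in $\R^n$, $n=2,3$, are 1D whenever the kernel has a finite moment of order $n-1$ at infinity, with no Harnack inequality assumed.
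\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study bounded solutions of the Allen--Cahn equation
\begin{equation}\label{pb}
Lu=f(u)\quad\text{in }\R^n,\qquad f(u)=u-u^3,
\end{equation}
for translation invariant operators
\begin{equation}\label{L}
Lu(x)=-a\Delta u(x)+{\rm PV}\int_{\R^n}\bigl(u(x)-u(x+y)\bigr)K(y)\,dy .
\end{equation}
The question is whether a solution with $\partial_{x_n}u>0$ has to be 1D, that is, of the form $w(e\cdot x)$.

For $L=-\Delta$ and $n\le8$ this is the conjecture of De Giorgi \cite{DG}. It was proved for $n=2$ by Ghoussoub and Gui \cite{GG}, for $n=3$ by Ambrosio and Cabr\'e \cite{AC}, and for $n\le 8$ by Savin \cite{Sa} when $u\to\pm1$ as $x_n\to\pm\infty$. Recent preprints remove the last assumption for $n=4$ \cite{CFFFS,LLW} and up to $n=8$ \cite{OA}. There are counterexamples for $n\ge9$ \cite{dPKW} and, for anisotropic quasilinear operators, for $n=5$ \cite{LWWW}. For $L=(-\Delta)^s$, $0<s<1$, the answer is positive in dimension two \cite{CSM,SV,CS} and in dimension three \cite{CC1,CC2,DFV}.

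Ros-Oton and Sire \cite{RS} turned to general kernels, for which there is no extension problem. They proved 1D symmetry of stable solutions in $\R^2$ when $K$ has compact support and $L$ satisfies a Harnack inequality and a H\"older estimate. Their work was merged into \cite{HRSV}, where higher dimensions are posed as an open problem. The planar result was extended by Fazly and Gui \cite{FG} and by Fazly \cite{Fa} to kernels with $\int_{r<|y|<2r}K\le Cr^{-\theta}$, $\theta>3$; see also \cite{FS}. Slower tails have been treated under regularity assumptions on $K$, by comparing a minimizer or a stable set with its deformations \cite{Bu,CSV}.

All these results are positive. They suggest that in the plane the restrictions on the tail of $K$ are technical, and that 1D symmetry comes only from translation invariance, symmetry of $L$ and the maximum principle. (Symmetry is needed, since there are counterexamples with a drift \cite{BHM}.) The purpose of this paper is to show that this is not so.

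\subsection*{Assumptions on the kernel}

We always assume the first of the following two conditions.
\begin{itemize}
\item[(K1)] We have $a\ge0$, $K\ge0$, $K(y)=K(-y)$ and $\int\min\{1,|y|^2\}K<\infty$. Either $a>0$, or $K>0$ a.e.\ near the origin.
\item[(K2)] We have $\int_{|y|>1}|y|^{n-1}K(y)\,dy<\infty$.
\end{itemize}
By a solution we mean a smooth one, bounded together with each of its derivatives. For the operators in Theorem \ref{thm1}, every bounded solution has this regularity.

\begin{defi}
For a bounded function $u$, set $Q_u(\zeta)=\int\bigl(\zeta L\zeta-f'(u)\zeta^2\bigr)$. A solution $u$ is \emph{stable} if $Q_u(\zeta)\ge0$ for all $\zeta\in C_c^\infty(\R^n)$.
\end{defi}

Our main theorem reads as follows.

\begin{thm}\label{thm1}
Let $s\in(0,1]$ and $\varepsilon_0>0$. There is an even function $J\in C^\infty(\R^2)$ with
\[J\ge0,\qquad \int_{\R^2}\bigl(1+|y|^{s/100}\bigr)J(y)\,dy\le\varepsilon_0,\]
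such that the equation
\begin{equation}\label{main}
(-\Delta)^su+\int_{\R^2}\bigl(u(x)-u(x+y)\bigr)J(y)\,dy=u-u^3\quad\text{in }\R^2
\end{equation}
has a solution with $|u|<1$ and $\partial_{x_2}u>0$ which is not 1D.
\end{thm}

Thus 1D symmetry in the plane is destroyed by an arbitrarily small bounded perturbation of $(-\Delta)^s$, and even of $-\Delta$. For $s<1$ the operator in \eqref{main} is purely integral, with kernel $c|y|^{-2-2s}+J(y)$. The function $J$ is explicit. To our knowledge, no counterexample was known in the plane for any operator of the form \eqref{L}.

The proof also gives the following.

\begin{cor}\label{cor1}
Theorem \ref{thm1} holds in $\R^n$ for every $n\ge2$. For $n=1$ there are kernels $J$ with the same properties for which the equation has a stable solution that is not monotone.
\end{cor}

Our second result shows that the tail is the only possible obstruction.

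\begin{thm}\label{thm2}
Let $n\in\{2,3\}$, and assume {\rm(K1)} and {\rm(K2)}. Then every solution of \eqref{pb} with $\partial_{x_n}u>0$ is 1D.
\end{thm}

For the Allen--Cahn nonlinearity, this replaces the decay assumed in \cite{FG,Fa} by a first moment, and it answers the question of \cite{HRSV} in $\R^3$. It also shows that for $s>1/2$ the kernel $J$ of Theorem \ref{thm1} cannot have a finite first moment. We do not know the critical moment. The limits of our solution as $x_2\to\pm\infty$ are not constant, and we do not know whether there is a counterexample with limits $\pm1$, or with a radial kernel.

Lacunary jumps were used by Grzywny and Kwa\'snicki \cite{GK} to disprove a linear Liouville theorem. Their harmonic function is unbounded, and this is what makes rare jumps effective. Here $|u|<1$, and instead each jump acts on very many interfaces at once. The idea of obtaining a monotone solution from stable ones in one dimension less is due to Jerison and Monneau \cite{JM}.

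Section \ref{sec2} contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor1}. Two perturbation lemmas used there are proved in Section \ref{sec3}. Section \ref{sec4} proves Theorem \ref{thm2}.

\section{Proof of the main result}\label{sec2}

We begin with some standard facts about operators satisfying (K1). For $\Lambda>0$, the resolvent $(L+\Lambda)^{-1}$ acts on bounded functions as convolution with an even positive measure of mass $1/\Lambda$ and full support. This measure has a density if $L$ contains $(-\Delta)^s$. Taking $\Lambda$ large, we obtain for bounded continuous $d$ and bounded $c$:
\begin{itemize}
\item[(M1)] If $Ld\le cd$, and $c\le-1$ wherever $d>0$, then $d\le0$.
\item[(M2)] If $Ld\ge cd$ and $d\ge0$, then $d>0$ or $d\equiv0$.
\end{itemize}
In particular, solutions satisfy $|u|\le 1$. We also use the following.
\begin{itemize}
\item[(S1)] If $L\varphi\ge f'(u)\varphi$ for a smooth bounded $\varphi>0$, then $Q_u\ge0$. (Test with $\zeta^2/\varphi$, as in \cite{RS}.)
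\item[(S2)] The condition $Q_u\ge0$ passes to bounded locally uniform limits. A stable solution independent of $x_n$ is stable in $\R^{n-1}$, for the operator with kernel $\int K(y',y_n)\,dy_n$. (Test with $\zeta(x')\eta(x_n/R)$ and let $R\to\infty$.)
\end{itemize}

Let $A=(-\partial_x^2)^s$ on $\R$. There is an odd solution $U$ of $AU=f(U)$ with $U'>0$, $U(\pm\infty)=\pm1$ and
\begin{equation}\label{decay}
U'(x)\le C(1+|x|)^{-1-2s}.
\end{equation}
For $s=1$ it is $\tanh(x/\sqrt2)$, and for $s<1$ see \cite{CS,PSV}. Fix an even $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$, and set
\[\Phi(z)=\int_\R(\rho*U)(z+x)\,U'(x)\,dx .\]
Then $\Phi$ is odd, $\Phi'>0$, $\Phi(\infty)=2$ and $\Phi'(\infty)=0$. We fix $b>0$ with
\begin{equation}\label{b}
2\Phi'(b)<\Phi'(0).
\end{equation}
Everything below depends on a small $\delta>0$. Constants depend only on $s,\rho,b$, and $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in all other parameters.

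\subsection*{The kernel}

Let $M_k=\delta^{(1.1)^k}$ for $k\ge0$, and let $T_{-1}=5$, $T_0=1$. For $k\ge1$, let $N_k$ be the least multiple of $T_{k-2}$ with $N_k\ge M_k^{-3/2}$, and set
\[T_k=4N_k+5,\qquad \mu_k=M_k/T_{k-2}.\]
By induction, $N_k\le2M_k^{-3/2}$. We define lengths by $r_{-1}=1$ and
\[\ell_k=M_k^{-3/s}r_{k-1}\ \ (k\ge0),\qquad r_0=1000\ell_0,\qquad Y_k=10^6N_k^3\ell_k,\quad r_k=10Y_k\ \ (k\ge1).\]
The jumps of level $k\ge1$ are
\[y_{k,i}=Y_k+1000\,\ell_k\,(i+2N_ki^2)\in[Y_k,1.003Y_k],\qquad 1\le i\le N_k .\]
Two integers are determined, up to order, by their sum and the sum of their squares. Hence the jumps form a Sidon set:
\begin{equation}\label{sidon}
|y_{k,i}+y_{k,j}-y_{k,i'}-y_{k,j'}|<1000\ell_k\quad\Longrightarrow\quad\{i,j\}=\{i',j'\}.
\end{equation}
We set $\kappa_0=0$ and
\[\kappa_k=\frac{M_k}{2N_k}\sum_{i=1}^{N_k}\bigl(\rho(\cdot-y_{k,i})+\rho(\cdot+y_{k,i})\bigr),\qquad \kappa=\sum_{k\ge1}\kappa_k,\qquad J(y)=\kappa(y_1)\rho(y_2).\]
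The total mass is $m=\sum_{k\ge1}M_k=M_1(1+o(1))$. Since $r_k\le M_k^{-8/s}r_{k-1}$, we have $r_k\le M_k^{-88/s}$, and so
\begin{equation}\label{moment}
\int\bigl(1+|y|^{s/100}\bigr)J\le C\sum_{k\ge1} M_k^{0.12}=o(1).
\end{equation}
On functions of $x_1$, the operator $L$ in \eqref{main} reduces to
\[\LL w=Aw+mw-\kappa*w .\]

We will deduce Theorem \ref{thm1} from two statements about $\LL$. The first provides barriers which are not monotone.

\begin{prop}\label{Step1}
For small $\delta$ there are smooth functions $u_t^-\le u_t^+$ from $\R$ to $[-2,2]$, depending continuously on $t\in[-b,b]$ in the locally uniform topology, such that
\[\LL u_t^-\le f(u_t^-),\qquad \LL u_t^+\ge f(u_t^+)+cM_1\,\rho(\cdot+b+1)\]
for some $c>0$. Moreover, $u_t^->0$ at $50\ell_0$, while $u_t^+<0$ at $-50\ell_0$ and at $150\ell_0$.
\end{prop}

The second says that there is a gap in the set of stable solutions between them.

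\begin{prop}\label{Step2}
For small $\delta$, let $w$ be a stable solution of $\LL w=f(w)$ with $u_t^-\le w\le u_t^+$. Then $w(0)\ne0$. If $t=b$ then $w(0)>0$, and if $t=-b$ then $w(0)<0$.
\end{prop}

The barriers consist of infinitely many transitions between $-1$ and $1$, arranged in generations. A transition of generation $k$ is held in place by jumps of level $k+1$, which join it to transitions of generation $k+1$ with the same orientation. The reaction is shared among very many of these. Each jump also serves very many transitions, and this allows the masses $M_k$ to be summable.

\subsection*{Patterns}

A \emph{pattern} is a piecewise constant function $\sigma:\R\to\{-1,1\}$ whose set $\Xi$ of discontinuities, called \emph{kinks}, is uniformly separated. The \emph{orientation} $\omega_\xi$ of a kink $\xi$ is $1$ if $\sigma$ increases there and $-1$ otherwise. Set $V_\sigma=\frac12\sigma*U'$. By \eqref{decay}, if all kinks other than $\xi$ are at distance at least $D$ from $x$, then
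\begin{equation}\label{V}
V_\sigma(x)=\omega_\xi U(x-\xi)+O(D^{-2s}),\qquad AV_\sigma(x)=f(V_\sigma(x))+O(D^{-2s}).
\end{equation}
If there is no kink within distance $D$ of $x$, then $V_\sigma(x)=\sigma(x)+O(D^{-2s})$.

The next two lemmas are proved in Section \ref{sec3}. In both, $\delta_0>0$ is a small constant.

\begin{lem}\label{exist}
Let $\sigma$ be a pattern whose kinks are at mutual distance at least $D$. Let $\tilde\kappa\ge0$ be even, with $\int\tilde\kappa\le\tilde m$ and $\tilde m+D^{-2s}\le\delta_0$. Then the problem
\[Au+\tilde mu-\tilde\kappa*u-f(u)=\sum_{\xi\in\Xi}\lambda_\xi\,\rho(\cdot-\xi),\qquad u=V_\sigma\ \text{ on }\Xi,\]
has a solution $(u,\lambda)$ with $\|u-V_\sigma\|_\infty+\|\lambda\|_\infty\le C(\tilde m+D^{-2s})$. It is the only one for which this norm is at most $C\delta_0$. Each derivative of $u$ is bounded by a constant.
\end{lem}

Given $R\ge1$, we write $\eta=\eta_0(\cdot/R)$, where $\eta_0\in C_c^\infty(B_2)$ is a fixed radial function with $0\le\eta_0\le1$ and $\eta_0=1$ on $B_1$.

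\begin{lem}\label{local}
Let $1\le r\le R$ and $P=A+\tilde m-\tilde\kappa*$, where $\tilde\kappa\ge0$ is even and supported in $[-r,r]$, and $\int\tilde\kappa\le\tilde m\le\theta\le\delta_0$. Let $\Theta=U$ or $\Theta\equiv1$. Let $v,\tilde v$ be smooth and bounded in $C^1(\R)$ by a constant. Assume that on $[-2R,2R]$ we have $|v-\Theta|\le\theta$, $|\tilde v-\Theta|\le\theta$ and
\[Pv-f(v)=h+\lambda\rho,\qquad P\tilde v-f(\tilde v)=\tilde h+\tilde\lambda\rho,\]
with $\lambda=\tilde\lambda=0$ if $\Theta\equiv1$. Set $d=\eta(v-\tilde v)$ and
\[e=\sup_{[-2R,2R]}|h-\tilde h|+|d(0)|+(r/R)^s,\]
omitting $|d(0)|$ if $\Theta\equiv1$. Then $\|d\|_\infty\le Ce$ and
\begin{equation}\label{eqd}
Ad-f'(\Theta)d=\eta(h-\tilde h)+(\lambda-\tilde\lambda)\rho+O\bigl(\theta e+(r/R)^s\bigr)\quad\text{in }\R .
\end{equation}
If $\Theta=U$, then also
\begin{equation}\label{force}
(\lambda-\tilde\lambda)\int\rho\,U'=-\int\eta\,(h-\tilde h)\,U'+O\bigl(\theta e+(r/R)^s\bigr).
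\end{equation}
\end{lem}

We now define sets $P_k$ of $T_k$ oriented points. The list $P_{-1}$ is
\[-b,\quad t,\quad b,\quad 100\ell_0,\quad 200\ell_0,\qquad\text{with orientations }+,-,+,-,+ .\]
Let $c_0=\sign$, and let $P_0=\{0\}$ be its kink.

For $k\ge1$, let $\beta_k$ be the pattern which equals $-1$ near $-\infty$ and has kinks at
\[-2.6Y_k,\quad-0.5Y_k,\quad1.6Y_k,\quad3.7Y_k,\quad5.8Y_k .\]
Its values near $jY_k$ are
\begin{equation}\label{table}
\begin{array}{c|ccccccc} j&-3&-2&-1&0&1&2&3\\ \hline \beta_k&-1&1&1&-1&-1&1&1\end{array}
\end{equation}
Assign to each $i\le N_k$ a point $p_k(i)\in P_{k-2}$, using each point equally often and with a labelling independent of $t$. The pattern $c_k$ is obtained by reversing the sign of $\beta_k$ on $2N_k$ intervals of length $100\ell_k$. Each of the points $\pm y_{k,i}+p_k(i)$ is an endpoint of one of these intervals, and the side is chosen so that this point is a kink with orientation $\omega_{p_k(i)}$.

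Let $P_k$ be the set of kinks of $c_k$. It lies in $[-6Y_k,6Y_k]$, and its points are at mutual distance at least $100\ell_k$, because $|p_k(i)|\le r_{k-1}\le\ell_k$. For $k\ge0$ we have $c_k=\sum_{p\in P_k}\omega_p\sign(\cdot-p)$.

The point of this choice is that neither one nor two jumps of level $k$ exert a noticeable force near $P_k$. Let $E_k$ be the $10\ell_k$-neighborhood of $P_k$, and let $O_k=[-10\ell_k,10\ell_k]$.

\begin{lem}\label{balance}
For $k\ge1$ we have, on $E_k$,
\begin{gather*}
\kappa_k*c_k=\kappa_k*1_{E_k}=0,\qquad \kappa_k*1_{O_k}\le CM_k/N_k,\\
|\kappa_k*\kappa_k*c_k|+\kappa_k*\kappa_k*1_{E_k\cup O_k}\le CM_k^2/N_k .
\end{gather*}
\end{lem}

\begin{proof}
We drop the index $k$. Convolution with $\rho$ moves points by at most $1$, which does not affect what follows. Let $x\in E$.

Suppose first that $x$ is within $10\ell$ of a kink $q$ of $\beta$. The points $q\pm Y$ and $q\pm2Y$ lie in the two plateaus of $\beta$ adjacent to $q$. They are at distance at least $0.1Y$ from the kinks of $\beta$, from $0$ and from $\pm Y$. Hence the pairs $x\pm y_i$ and $x\pm(y_i+y_j)$ lie outside $E\cup O$, and $c$ takes opposite values at the two points of each pair. The same holds for $x\pm(y_i-y_j)$ if $i\neq j$, since $1000\ell\le|y_i-y_j|\le0.003Y$. The terms with $i=j$ have mass at most $M^2/N$.

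Otherwise $x$ is within $111\ell$ of some $\pm y_{i_0}$. Take the plus sign. Then $x+y_i$ is near $2Y$ and $x-y_i$ is near $0$. These points lie outside $E$, and $c$ takes opposite values at them by \eqref{table}. Moreover, $x-y_i\in O$ only if $i=i_0$.

Two jumps lead near $3Y$, $Y$ and $-Y$, with weights $\frac14,\frac12,\frac14$. By \eqref{table} the corresponding mean of $\beta$ is zero. The final point lies in $E$, or has $c\neq\beta$, only if it is within $111\ell$ of some $\pm y_{j'}$. By \eqref{sidon}, this forces $j\in\{i,i_0\}$ for the point $x+y_i-y_j$, and $i_0\in\{i,j\}$ for the point $x-y_i-y_j$. These terms have mass at most $CM^2/N$. The minus sign is treated in the same way, using the columns $j\le1$ of \eqref{table}.
\end{proof}

Next we define the patterns $\sigma^\mp$ of the two barriers. Let
\[\gamma_k=M_{k-1}^{1/100},\qquad g_k=\gamma_1+\sum_{j\ge k}\gamma_j\in[\gamma_1,3\gamma_1]\qquad(k\ge1).\]
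Let $P_k^\circ$ be $P_k$ without its largest point, and let $E_k^\circ$ be its $10\ell_k$-neighborhood. The kinks of $\sigma^\mp$ are the following.
\begin{itemize}
\item Generation $0$: the point $\pm(b+1)$, with orientation $+$, and the point $100\ell_0\mp1$, with orientation $-$.
\item Generation $k\ge1$: the points $q+p\pm\omega g_k$, with $q\in P_k^\circ$, $p\in P_{k-1}$ and orientation $\omega=\omega_q\omega_p$.
\end{itemize}
The orientations in each generation alternate, beginning with $+$ and ending with $-$. The generations before the $k$-th lie in $[-r_{k-1},r_{k-1}]$, where $c_k=-1$. So these kinks define patterns $\sigma^-\le\sigma^+$, with kinks at mutual distance at least $99\ell_0$. For $\sigma=\sigma^\mp$ and $k\ge1$, the definition gives:
\begin{itemize}
\item[(F1)] If $q\in P_k^\circ$ and $|x|\le20\ell_k$, then $\sigma(q+x)=\omega_qc_{k-1}(x)$, except when $x$ is within distance $1$ of $P_{k-1}$.
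\item[(F2)] On $[-5.75Y_k,5.75Y_k]\setminus(E_k\cup O_k)$ we have $\sigma=c_k$, and the distance to the kinks of $\sigma$ is at least $9\ell_k$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Step1}]
Let $(u_t^\mp,\lambda^\mp)$ be given by Lemma \ref{exist} for $\sigma^\mp$, $\kappa$ and $m$. Then
\begin{equation}\label{close}
\|u_t^\mp-V_{\sigma^\mp}\|_\infty\le C\delta,
\end{equation}
which gives the signs at $\pm50\ell_0$ and $150\ell_0$. The kinks depend continuously on $t$. Hence so do $u_t^\mp$, by compactness and the uniqueness in Lemma \ref{exist}. It remains to find the signs of the multipliers $\lambda^\mp_\xi$ and to order the two functions.

In Steps 1--3 we write $\sigma=\sigma^-$ and $u=u_t^-$, and we fix a kink $\xi=q+p+\omega g_k$ of generation $k\ge1$. Set
\[\varepsilon=M_{k-1},\qquad R=\ell_{k-1},\qquad r=r_{k-2},\qquad \mu=\mu_{k+1},\qquad I=[\xi-2R,\xi+2R].\]
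Then $(r/R)^s=\varepsilon^3$. We split the operator as $\LL=P-G*$, where
\[P=A+m-\sum_{j\le k-2}\kappa_j*\,,\qquad G=\sum_{j\ge k-1}\kappa_j,\qquad |G|:=\int G\le2\varepsilon .\]
Let $\chi$ be the indicator of the set of points within distance $5R$ of a kink of $\sigma$.

\smallskip
\emph{Step 1: expansion away from the kinks.} We claim that, on all of $\R$,
\begin{equation}\label{exp}
u=\sigma+\tfrac12\bigl(G*\sigma-|G|\sigma\bigr)+O\bigl(\varepsilon^2+\chi+G*\chi\bigr).
\end{equation}
Let $x$ be at distance more than $3R$ from the kinks, and say $\sigma(x)=1$. Apply Lemma \ref{local}, centered at $x$, to $u$ and the constant $1$, with $h=G*u$ and $\tilde h=|G|$. It gives $u(x)=\sigma(x)+O(\varepsilon)$.

Now let $\chi(x)=0$ and $\sigma(x)=1$. By the bound just proved, for $|x'-x|\le2R$ we have
\[G*u(x')=G*\sigma(x)+O\bigl(\varepsilon^2+G*\chi(x)\bigr).\]
The constant $\tilde v=1+\frac12(G*\sigma(x)-|G|)$ satisfies $P\tilde v-f(\tilde v)=G*\sigma(x)+O(\varepsilon^2)$, because $f'(1)=-2$. A second application of Lemma \ref{local} gives \eqref{exp} at $x$. The case $\sigma(x)=-1$ is symmetric, and \eqref{exp} is trivial where $\chi=1$.

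\smallskip
\emph{Step 2: the jumps that do not hold $\xi$.} Let $G_1$ be the part of $\kappa_{k+1}$ made of the terms with $p_{k+1}(i)=p$. Its mass is $\mu$. Let $G_2=G-G_1$ and
\[\EE=\varepsilon^3+\varepsilon\mu+\frac{M_k}{N_k}+\sum_{j\ge k+2}\mu_j .\]
We claim that
\begin{equation}\label{sums}
|G_2*\sigma|+G_2*\chi+|G*G*\sigma|+G*G*\chi\le C\EE\quad\text{on }I .
\end{equation}
This follows from three observations.

(a) Let $k\ge2$. By (F1), the function $\omega_q\sigma(q+\cdot)$ agrees with $c_{k-1}$ on $[-\ell_k,\ell_k]\setminus E_{k-1}$, and $\chi(q+\cdot)$ vanishes there. Also $I-q\subset E_{k-1}$. By Lemma \ref{balance}, on $I$ we have $\kappa_{k-1}*\sigma=\kappa_{k-1}*\chi=0$. The contribution of $\kappa_{k-1}*\kappa_{k-1}$ is $O(M_{k-1}^2/N_{k-1})=O(\varepsilon^3)$.

(b) Let $j\ge k$. One or two jumps of level $j$ from $E_j^\circ$ stay in $[-5.75Y_j,5.75Y_j]$. So (F2) and Lemma \ref{balance} give, on $E_j^\circ$,
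\[|\kappa_j*\sigma|+\kappa_j*\chi\le C\frac{M_j}{N_j},\qquad |\kappa_j*\kappa_j*\sigma|+\kappa_j*\kappa_j*\chi\le C\frac{M_j^2}{N_j}.\]
The sets $I$ and $I+\supp\kappa_{k-1}$ lie in $E_k^\circ$, and $I+\supp\kappa_j\subset E_j^\circ$ for $j>k$. This bounds the contributions of $\kappa_k$, of $\kappa_{k-1}*\kappa_k$, and of $\kappa_j*\kappa_j$ for all $j\ge k$.

(c) Let $j\ge k+1$ and $|x|\le2r_{j-1}$. We use (F1) at the kinks $\pm y_{j,i}+p_j(i)$ of $c_j$. The terms of $\kappa_j$ with $p_j(i)=p'$ contribute
\[\mu_j\,\omega_{p'}\,c_{j-1}(x-p')\]
to $\kappa_j*\sigma(x)$, and nothing to $\kappa_j*\chi(x)$, unless $x-p'$ is within $5R+2$ of $P_{j-1}$. By the separation of $P_{j-2}$ and of $P_{j-1}$, at most one $p'\in P_{j-2}$ is exceptional. The function $\sum_{p'}\omega_{p'}c_{j-1}(\cdot-p')$ is a pattern, namely $c_{j-1}$ with each kink replaced by a copy of $\pm c_{j-2}$. Therefore
\[|\kappa_j*\sigma(x)|+\kappa_j*\chi(x)\le C\mu_j .\]
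This bounds the contributions of $\kappa_j$ for $j\ge k+2$, and of $\kappa_l*\kappa_j$ for $k-1\le l<j$. Finally, if $j=k+1$ and $x\in I$, the exceptional point is $p$. So $\kappa_{k+1}-G_1$ contributes nothing to $G_2*\chi$, and its contribution to $G_2*\sigma$ is
\[\mu\,\omega_q\sum_{p'\in P_{k-1}\setminus\{p\}}\omega_{p'}\sign(p-p')=0 .\]
Here the sum vanishes because it is the mean of the two one-sided limits of $c_{k-1}$ at $p$. This proves \eqref{sums}.

We convolve \eqref{exp} with $G_2$. Using \eqref{sums} and $|G_1*G*\sigma|\le2\varepsilon\mu$, we get
\begin{equation}\label{G2}
G_2*u=O(\EE)\quad\text{on }I .
\end{equation}
This error is small compared with $\gamma_k\mu$. Indeed, $\gamma_k=\varepsilon^{0.01}$, and $\mu\ge c\,\varepsilon^{2.71}$ since $M_{k+1}=\varepsilon^{1.21}$ and $T_{k-1}\le13\varepsilon^{-3/2}$. On the other hand, $M_k/N_k\le\varepsilon^{2.75}$ and $\sum_{j\ge k+2}\mu_j\le2\varepsilon^{0.121}\mu$. Hence
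\begin{equation}\label{small}
\EE\le C\varepsilon^{0.03}\,\gamma_k\mu .
\end{equation}

\smallskip
\emph{Step 3: the jumps that hold $\xi$.} Apply Lemma \ref{exist} to the pattern $\sign$, with $\tilde\kappa=\sum_{j\le k-2}\kappa_j+\mu\rho$ and $\tilde m=m$. By uniqueness, the solution $W$ is odd and its multiplier is zero. Thus
\[PW-f(W)=\mu\,\rho*W,\qquad W(0)=0,\qquad \|W-U\|_\infty\le C\delta .\]
If $p_{k+1}(i)=p$, then the points $\xi'=\pm y_{k+1,i}+p+q+\omega g_{k+1}$ are kinks of generation $k+1$ with orientation $\omega$. Lemma \ref{local}, with $3R$ in place of $R$, gives
\[\omega\, u(\xi'+z)=W(z)+O(\varepsilon)\qquad\text{for }|z|\le3R .\]
Since $g_k-g_{k+1}=\gamma_k$, this and \eqref{G2} yield, for $|z|\le2R$,
\[h(z):=\omega\,G*u(\xi+z)=\mu\,(\rho*W)(z+\omega\gamma_k)+O(\EE).\]
Let $\tilde h=\mu\,\rho*W$. We have $(\rho*W)'=\rho*U'+O(\delta)$, and $(\rho*W)''$ is bounded. So by \eqref{small},
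\[h-\tilde h=\omega\gamma_k\mu\,\bigl(\rho*U'+o(1)\bigr)\quad\text{on }[-2R,2R].\]
We apply \eqref{force} to $v=\omega u(\xi+\cdot)$ and $\tilde v=W$, with $\theta=C\delta$. The multiplier of $v$ is $\omega\lambda_\xi^-$, and $v(0)=O(\varepsilon^3)$ by \eqref{V}. We obtain
\[\lambda_\xi^-\int\rho\,U'=-\gamma_k\mu\,\bigl(\Phi'(0)+o(1)\bigr)<0 .\]
For $\sigma^+$ the argument is the same, with $\gamma_k$ replaced by $-\gamma_k$, and it gives $\lambda_\xi^+>0$.

\smallskip
\emph{Step 4: generation $0$.} Let $H=\sum_{p\in P_{-1}}\omega_p\,(\rho*U)(\cdot-p)$. By \eqref{V} and \eqref{close}, both barriers equal $\omega_{p_1(i)}U(x-p_1(i))+o(1)$ at the points $x\pm y_{1,i}$, $|x|\le2\ell_1$. The levels $j\ge2$ have mass $o(M_1)$. Hence, for $v=u_t^\mp$,
\begin{equation}\label{H}
\kappa*v=\mu_1H+o(M_1)\quad\text{on }[-\ell_1,\ell_1],\qquad \mu_1=M_1/5 .
\end{equation}
Let $\xi$ be a kink of generation $0$, with orientation $\omega$. We apply Lemma \ref{local} to $\omega v(\xi+\cdot)$ and $U$, with
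\[P=A,\qquad r=1,\qquad R=\ell_0,\qquad h=\omega(\kappa*v-mv)(\xi+\cdot),\qquad \tilde h=0 .\]
Then $e\le CM_1$ and $(r/R)^s=\delta^3=o(M_1)$. Since $\int\eta\,UU'=0$, formula \eqref{force} gives
\begin{equation}\label{gen0}
\lambda_\xi\int\rho\,U'=-\mu_1\sum_{p\in P_{-1}}\omega_p\,\Phi(\xi-p)+o(M_1).
\end{equation}
At $\xi=b+1$ the sum is
\[\Phi(2b+1)-\Phi(b+1-t)+\Phi(1)+o(1)\ge\Phi(1)+o(1).\]
At $\xi=-b-1$ it is likewise at most $-\Phi(1)+o(1)$. At $\xi=100\ell_0\mp1$ it is $\pm\Phi(1)+o(1)$. So $\lambda_\xi^-\le-cM_1$ and $\lambda_\xi^+\ge cM_1$ in generation $0$. Together with Step 3, this proves the two differential inequalities.

\smallskip
\emph{Step 5: order.} Fix $R_0$ with $U(R_0)\ge0.98$. Suppose that $x$ is within distance $R_0$ of the set $\{\sigma^-\ne\sigma^+\}$. The components of this set have length at least $2\gamma_1$. So
\[V_{\sigma^+}(x)-V_{\sigma^-}(x)\ge c\gamma_1=c\,\delta^{1/100},\]
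and $u_t^-(x)<u_t^+(x)$ by \eqref{close}. At all other points, the two barriers are both above $0.9$ or both below $-0.9$, and $f'\le-1$ in these ranges. Hence (M1) gives $u_t^-\le u_t^+$ on $\R$.
\end{proof}

The next proof uses two facts from Lemma \ref{layer} below: $U''\in L^1$, and a solution of $Aw=f(w)$ lying between two translates of $U$ is a translate of $U$.

\begin{proof}[Proof of Proposition \ref{Step2}]
Suppose that the statement fails along a sequence $\delta\to0$. Passing to a subsequence, $t\to t_0$ and $w$ converges locally uniformly. On $[-3\ell_0,3\ell_0]$ we have $u_t^\mp=U(\cdot\mp(b+1))+o(1)$. So the limit of $w$ is $U(\cdot-\xi_0)$ for some $\xi_0$. Moreover, $w$ has a zero $\xi\to\xi_0$, and $w(\xi+\cdot)-U\to0$ uniformly on $[-2\ell_0,2\ell_0]$.

Since $\kappa\ge0$, the estimate \eqref{H} holds for $v=w$. Hence the argument of Step 4 applies to $w$, with $\theta=o(1)$ and multiplier zero. Dividing \eqref{gen0} by $\mu_1$ and passing to the limit, we get
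\begin{equation}\label{equil}
\Phi(\xi_0+b)-\Phi(\xi_0-t_0)+\Phi(\xi_0-b)=0 .
\end{equation}
If $t=\pm b$ along the sequence, then $\xi_0=\mp b$ and $w(0)\to\pm U(b)$, as the proposition asserts. So we may assume that $w(0)=0$ along the sequence. Then we can take $\xi=\xi_0=0$, and \eqref{equil} gives $t_0=0$.

We show that $w$ is unstable. With $R=\ell_0$, $d=\eta(w-U)$ and $h=\kappa*w-mw$, Lemma \ref{local} gives
\[\|d\|_\infty\le CM_1,\qquad Ad-f'(U)d=\eta h+o(M_1).\]
By density, we can test stability with $U'\in H^1(\R)$. Since $AU'=f'(U)U'$ and $\kappa*U'\ge0$,
\[0\le Q_w(U')\le\int\bigl(f'(U)-f'(w)\bigr)U'^2+m\int U'^2=-\int f''(U)U'^2d+M_1\int U'^2+o(M_1).\]
Differentiating the equation for $U$ twice gives $AU''-f'(U)U''=f''(U)U'^2$. Hence
\[\int f''(U)U'^2d=\int U''\bigl(Ad-f'(U)d\bigr)=\int\eta h\,U''+o(M_1).\]
By \eqref{H}, the functions $\eta h/M_1$ are uniformly bounded and converge pointwise to $\frac15H_0-U$, where
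\[H_0=(\rho*U)(\cdot+b)-\rho*U+(\rho*U)(\cdot-b).\]
We divide by $M_1$, pass to the limit and integrate by parts. This gives
\[0\le-\int\Bigl(\frac15H_0-U\Bigr)U''+\int U'^2=\frac15\int H_0'\,U'=\frac15\bigl(2\Phi'(b)-\Phi'(0)\bigr),\]
which contradicts \eqref{b}.
\end{proof}

It remains to pass from the line to the plane.

\begin{proof}[Proofs of Theorem \ref{thm1} and Corollary \ref{cor1}]
Fix $\delta$ so small that both propositions hold and the integral in \eqref{moment} is at most $\varepsilon_0$. We regard $u_t^\mp$ as functions of $x_1$ on $\R^2$. Let $0<\tau<cM_1$ and
\[F(x)=\tfrac12\,\rho(x_1+b+1)\,(1+\tanh x_2).\]
Let $X$ be the convex set of continuous functions $v:\R^2\to[-2,2]$ which are nondecreasing in $x_2$, with the locally uniform topology. For $(v,t)\in X\times[-b,b]$, set $v_t=\max\{u_t^-,\min\{v,u_t^+\}\}$ and
\[\Psi(v,t)=\Bigl((L+12)^{-1}\bigl[12v_t+f(v_t)+\tau F\bigr],\ \max\bigl\{-b,\min\{t-v(0),b\}\bigr\}\Bigr).\]
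The function $z\mapsto12z+f(z)$ is increasing on $[-2,2]$. So the first component of $\Psi$ is nondecreasing in $x_2$, and by Proposition \ref{Step1} it lies between $u_t^-$ and $u_t^+$. The resolvent is convolution with an integrable function, so $\Psi$ is continuous and has relatively compact image. By the Schauder--Tychonoff theorem it has a fixed point $(u_\tau,t_\tau)$. Then
\[Lu_\tau=f(u_\tau)+\tau F,\qquad u_{t_\tau}^-\le u_\tau\le u_{t_\tau}^+,\]
and $(u,t)=(u_\tau,t_\tau)$ satisfies one of the alternatives
\begin{equation}\label{alt}
u(0)=0;\qquad t=b\ \text{ and }\ u(0)\le0;\qquad t=-b\ \text{ and }\ u(0)\ge0 .
\end{equation}
The function $\varphi=\partial_{x_2}u_\tau\ge0$ satisfies $L\varphi-f'(u_\tau)\varphi=\tau\,\partial_{x_2}F$. The right-hand side is nonnegative and not identically zero. So $\varphi>0$ by (M2), and $Q_{u_\tau}\ge0$ by (S1).

The derivatives of $u_\tau$ are bounded uniformly in $\tau$. Letting $\tau\to0$ along a subsequence, we obtain $t\in[-b,b]$ and a stable solution $u$ of \eqref{main}, with $\partial_{x_2}u\ge0$, $u_t^-\le u\le u_t^+$ and \eqref{alt}. By (S2), the limits $w_\pm(x_1)=\lim_{x_2\to\pm\infty}u(x)$ are stable solutions of $\LL w=f(w)$ between the barriers.

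Since $w_-(0)\le u(0)\le w_+(0)$, Proposition \ref{Step2} excludes the last two alternatives in \eqref{alt}. So $u(0)=0$, and the same proposition gives $w_-(0)<0<w_+(0)$. Thus $\partial_{x_2}u\not\equiv0$. By (M2), $\partial_{x_2}u>0$ and $|u|<1$.

If $u$ were 1D, then $w_+$ would be constant, because $\partial_{x_2}u>0$. But by Proposition \ref{Step1} it is negative at $-50\ell_0$, positive at $50\ell_0$ and negative at $150\ell_0$. This proves the theorem.

The function $w_+$, with the kernel $\kappa$, proves the corollary for $n=1$. For $n\ge3$, take $u(x_1,x_n)$ and the kernel $\kappa(y_1)\rho(y_2)\cdots\rho(y_n)$.
\end{proof}

\section{Solutions close to a pattern}\label{sec3}

Here we prove Lemmas \ref{exist} and \ref{local}, by a Lyapunov--Schmidt reduction in $L^\infty$. We write $\mathcal R=(A+2)^{-1}$ and note that $f'(z)+2=3(1-z^2)$. We first collect some known properties of $U$, with short proofs.

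\begin{lem}\label{layer}
\begin{itemize}
\item[(i)] Every bounded solution of $A\phi=f'(U)\phi$ is a multiple of $U'$.
\item[(ii)] If $\phi$ and $g=A\phi-f'(U)\phi$ are bounded, then $\int gU'=0$.
\item[(iii)] A solution of $Aw=f(w)$ lying between two translates of $U$ is a translate of $U$.
\item[(iv)] $U''\in L^1(\R)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take a compact interval outside which $f'(U)\le-1$, and let $\tau$ be the maximum of $\phi/U'$ on it. By (M1), $\phi\le\tau U'$ on $\R$. Equality holds at some point, and hence everywhere by (M2).

(ii) With $\psi=3(1-U^2)$ we have $\phi=\mathcal R[\psi\phi+g]$ and $U'=\mathcal R[\psi U']$. Multiply the first identity by $\psi U'$ and use Fubini's theorem.

(iii) Let $\tau$ be the least number with $w\le U(\cdot+\tau)$. If the two functions differ, the inequality is strict by (M2). It then persists on any given compact interval when $\tau$ is slightly decreased. If the interval is large, (M1) extends it to $\R$, a contradiction.

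(iv) All derivatives of $U$ are bounded. Interpolation on unit intervals and \eqref{decay} give $|U''|\le C_j(1+|x|)^{-(1+2s)(1-1/j)}$ for every $j\geq2$.
\end{proof}

\begin{lem}\label{linear}
There are constants $D_0$ and $C$ with the following property. Let $\sigma$ be a pattern with kinks at mutual distance at least $D_0$, and let $g\in L^\infty(\R)$. Then the problem
\[A\phi-f'(V_\sigma)\phi=g+\sum_{\xi\in\Xi}\lambda_\xi\,\rho(\cdot-\xi),\qquad \phi=0\ \text{ on }\Xi,\]
has a unique bounded solution $(\phi,\lambda)$, and $\|\phi\|_\infty+\|\lambda\|_\infty\le C\|g\|_\infty$.
\end{lem}

\begin{proof}
Suppose that the estimate fails. Then there is a sequence of solutions with $\|\phi\|_\infty+\|\lambda\|_\infty=1$, $\|g\|_\infty\to0$, and separation tending to infinity. The equation can be written as
\[\phi=\mathcal R\Bigl[3(1-V_\sigma^2)\phi+g+\sum\lambda_\xi\,\rho(\cdot-\xi)\Bigr],\]
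so the functions $\phi$ are equicontinuous.

Center the sequence at arbitrary kinks. A subsequence converges to a bounded solution of $A\phi-f'(U)\phi=\lambda\rho$ with $\phi(0)=0$. By Lemma \ref{layer}(ii) and (i), $\lambda=0$ and $\phi=0$. Therefore $\|\lambda\|_\infty\to0$, and $\phi\to0$ at bounded distance from the kinks. Now center the sequence at points where $|\phi|\ge1/2$. Their distance to the kinks tends to infinity, so the limit is a nonzero bounded solution of $A\phi+2\phi=0$. This is impossible, and the estimate follows.

If $\Xi$ is finite, then $1-V_\sigma^2\to0$ at infinity. The integral form of the problem is then a compact perturbation of the identity on $C_b(\R)\times\R^\Xi$, and the Fredholm alternative gives existence. In general, we approximate $\sigma$ locally by patterns with finitely many kinks and pass to the limit using the estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
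Write $V=V_\sigma$ and $u=V+\phi$. The problem becomes that of Lemma \ref{linear}, with
\[g=f(V)-AV+\tilde\kappa*(V+\phi)-\tilde m(V+\phi)+\bigl[f(V+\phi)-f(V)-f'(V)\phi\bigr].\]
For $\|\phi\|_\infty\le1$, \eqref{V} gives $\|g\|_\infty\le C(D^{-2s}+\tilde m+\|\phi\|_\infty^2)$. The Lipschitz constant of $\phi\mapsto g$ is at most $C(\tilde m+\|\phi\|_\infty)$. Existence, uniqueness and the estimate follow from the contraction principle. The operator $\mathcal R$ gains at least $s$ derivatives in H\"older spaces, and convolution with $\tilde\kappa$ does not increase H\"older norms. So the derivative bounds follow by bootstrapping.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $z=v-\tilde v$. We first check that
\[P(\eta z)-\eta Pz=O\bigl((r/R)^s\bigr).\]
The convolution term contributes $O(r/R)$. For $s=1$, the contribution of $A$ is $O(1/R)$. For $s<1$ it equals
\[z(x)A\eta(x)-c_s\int\frac{(\eta(x)-\eta(x+y))(z(x)-z(x+y))}{|y|^{1+2s}}\,dy .\]
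This is $O(R^{-s})$, because $|A\eta|\le CR^{-2s}$ and the numerator is at most $C(|y|/R)^s\min\{1,|y|\}$.

Next, $(P-A)d=O(\theta\|d\|_\infty)$ and $\eta(f(v)-f(\tilde v))=(f'(\Theta)+O(\theta))d$. Since $\eta\rho=\rho$, we obtain \eqref{eqd} with $\|d\|_\infty$ in place of $e$. We apply Lemma \ref{linear} to $d$ if $\Theta\equiv1$, and to $d-d(0)U'/U'(0)$ if $\Theta=U$. It gives $\|d\|_\infty\le Ce+C\theta\|d\|_\infty$. So $\|d\|_\infty\le Ce$ if $\delta_0$ is small, and \eqref{eqd} follows. Lemma \ref{layer}(ii) then gives \eqref{force}.
\end{proof}

\section{Kernels satisfying assumption (K2)}\label{sec4}

In this last section we prove Theorem \ref{thm2}. We follow the scheme of Ambrosio and Cabr\'e \cite{AC}, which combines a Liouville property with an energy bound obtained by sliding. Nonlocal energy bounds of this type, for solutions with limits $\pm1$, appear in \cite{Fa}. The resolvent will take the place of both the Harnack inequality and the ellipticity of the kernel.

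\begin{lem}\label{liouville}
Let $n\ge1$ and $p\in\{1,2\}$. Assume {\rm(K1)} and $\int_{|y|>1}|y|^pK<\infty$. Let $v$ be a stable solution of \eqref{pb} such that
\[\int_{B_R(z)}|\nabla v|^2\le CR^p\qquad\text{for all }z\in\R^n,\ R\ge1 .\]
Then $v(x)=w(e\cdot x)$ with $w$ monotone.
\end{lem}

\begin{proof}
Fix a direction $e$ and let $\psi=(\partial_ev)^+$, which is bounded and Lipschitz. Let $\zeta\in C_c^\infty$. We test $L\partial_ev=f'(v)\partial_ev$ with $\zeta^2\psi$. The negative part of $\partial_ev$ contributes with a favorable sign, and we get
\[Q_v(\zeta\psi)\le \mathcal I(\zeta):=a\int\psi^2|\nabla\zeta|^2+\frac12\iint\psi(x)\psi(x+y)\bigl(\zeta(x)-\zeta(x+y)\bigr)^2K(y)\,dx\,dy .\]
For $\eta_R=\eta_0(\cdot/R)$, the hypothesis and the Cauchy--Schwarz inequality give
\[\int\psi(x)\psi(x+y)\bigl(\eta_R(x)-\eta_R(x+y)\bigr)^2dx\le CR^p\min\{1,|y|^2/R^2\}\le C\min\{|y|^2,|y|^p\}.\]
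Also, $\int\psi^2|\nabla\eta_R|^2\le C$.

Given $R\geq 1$, take $\zeta=\frac1N\sum_{i=1}^N\eta_{4^iR}$. For $|y|\le R$, the increments of the summands have disjoint supports. For $|y|>R$ we use convexity. This gives
\[\mathcal I(\zeta)\le\frac CN+C\int_{|y|>R}|y|^pK .\]
Letting $N,R\to\infty$, we find cutoffs $\zeta_j\to1$ with $0\le\zeta_j\le1$ and $Q_v(\zeta_j\psi)\to0$.

The form $Q_v$ is nonnegative. By the Cauchy--Schwarz inequality for this form, its pairing of $\zeta_j\psi$ with any fixed test function tends to zero. Hence $L\psi=f'(v)\psi$ in the sense of distributions, and by (M2) either $\psi>0$ or $\psi\equiv0$. So no directional derivative of $v$ changes sign. It follows that all nonzero values of $\nabla v$ point in the same direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $z\in\R^n$ and $R\ge1$, and let $\eta=\eta_0((\cdot-z)/R)$. Set
\[E(v)=\int\eta(x)\Bigl[\frac a2|\nabla v|^2+\frac14\int\bigl(v(x)-v(x+y)\bigr)^2K(y)\,dy+\frac14(1-v^2)^2\Bigr]dx .\]
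Let $v$ be a solution which is monotone in a direction $e$. Write $v^t=v(\cdot+te)$ and $\varphi^t=\partial_ev^t$. Testing the equation for $v^t$ with $\eta\varphi^t$, we obtain
\[\frac d{dt}E(v^t)=-a\int\varphi^t\,\nabla v^t\cdot\nabla\eta-\frac12\iint\bigl(v^t(x)-v^t(x+y)\bigr)\bigl(\eta(x)-\eta(x+y)\bigr)\varphi^t(x+y)K(y)\,dx\,dy .\]
We integrate in $t$, using
\[\int_0^\infty|\varphi^t|\,dt\le2,\qquad |v^t(x)-v^t(x+y)|\le C\min\{1,|y|\},\qquad \|\eta-\eta(\cdot+y)\|_{L^1}\le CR^{n-1}|y| .\]
With $v^\infty=\lim_{t\to\infty}v^t$, the result is
\begin{equation}\label{slide}
E(v)\le E(v^\infty)+CR^{n-1}\Bigl(a+\int\min\{|y|^2,|y|\}K\Bigr)\le E(v^\infty)+CR^{n-1}.
\end{equation}

Now let $u$ be as in the theorem. It is stable by (S1). By (S2), $w=\lim_{x_n\to\infty}u$ is a stable solution in $\R^{n-1}$. Since $\nabla w$ is bounded, Lemma \ref{liouville} applies in $\R^{n-1}$ with $p=n-1$. So $w$ is 1D and monotone. Its limit $w^\infty$ is a stable constant solution, and this must be $\pm1$ because $f'(0)>0$. Thus $E(w^\infty)=0$. Applying \eqref{slide} to $u$ and then to $w$, we get
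\begin{equation}\label{pot}
\int_{B_R(z)}(1-u^2)^2\le CR^{n-1}\qquad\text{for all }z\in\R^n,\ R\ge1 .
\end{equation}

Finally, $(L+2)\nabla u=3(1-u^2)\nabla u$. Let $\Gamma$ be the measure which represents $(L+2)^{-1}$. Since $\nabla u$ is bounded, Jensen's inequality gives $|\nabla u|^2\le C\,\Gamma*(1-u^2)^2$. The bound \eqref{pot} is uniform in $z$, and therefore $\int_{B_R(z)}|\nabla u|^2\le CR^{n-1}$. Lemma \ref{liouville}, with $p=n-1$, shows that $u$ is 1D.
\end{proof}

\end{document}
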